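\documentclass{epl}
\usepackage{amsmath,amssymb}

\title{The Stability Threshold of Geometrical Resonance for Sine-Gordon Breathers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
\noindent Geometrical resonance sustains a sine-Gordon breather by a force that
cancels the damping along it. The breather has been claimed to be always an
attractor of the resulting equation. For weak damping $\gamma$ we decide this
question over the whole range of frequencies $\omega$. There is a sharp threshold
$\gamma_c\simeq(32/\pi^3)^{1/2}\omega^{3/2}$, with exponential stability below it
and a symmetry-breaking instability above it. Thus the largest breathers are
unstable however weak the damping is. For strong damping, stability is decided by a
static Schr\"odinger operator and fails also at moderate amplitudes. A linear term
of order $\gamma^2$ repairs the method for every frequency and every damping. All
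results are proved for the full equation on the line.
\end{abstract}

Driven dissipative media tend to become chaotic when they are pushed to large
amplitudes \cite{Cross}. Regular motion can be restored by feedback \cite{Ott} or by
a suitable periodic force \cite{Braiman}. Geometrical Resonance (GR) is a systematic
way of choosing such a force. It was introduced for oscillators \cite{Chacon1} and
has been applied to kinks, patterns and other systems
\cite{Gonzalez1,GBRVG,Gonzalez2,Raju}.

Gonz\'alez, Bellor\'{\i}n, Reyes, V\'asquez and Guerrero \cite{GBRVG} extended GR to
a wide class of wave equations. Their central example is the breather of the
sine-Gordon equation (SGE). They state that it is asymptotically stable under the GR
force, with no restriction on the parameters, and they support this with a
simulation. We know of no proof in any range of parameters. The orbital stability of
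the undamped breather is a theorem \cite{Munoz}, and driven breathers have long been
studied by formal perturbation theory \cite{Lomdahl,Kivshar}. For the pendulum,
Chac\'on \cite{Chacon2} reduced the stability of GR to a Lam\'e equation and found an
unstable region near the separatrix. This is the closest precedent of our work. In
this letter we find the corresponding boundary for the SGE, keeping all the radiation
modes, and we modify the method so that it stabilizes every breather.

The equations of Ref.~\cite{GBRVG} have the form
$K_0[\phi]+K_1[\phi,x]=Q(x,t)P[\phi]$, where $K_0[\phi]=0$ is integrable. A GR
solution is a solution of $K_0[\phi]=0$ on which the other two terms cancel. Take
$0<\omega<1$, $\beta=\sqrt{1-\omega^2}$, $T=\pi/\omega$, and the breather
\begin{equation}
B=4\arctan(g/f),\qquad f=\omega\cosh\beta x,\qquad g=\beta\sin\omega t .
\end{equation}
Its amplitude is $4\arccos\omega$, and $B(t+T)=-B(t)$. With damping $\gamma>0$, the
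only additive force that keeps $B$ an exact solution is the one in
\begin{equation}
\phi_{tt}-\phi_{xx}+\sin\phi+\gamma\phi_t=\gamma B_t,\qquad x\in\mathbb R .
\label{GR}
\end{equation}
The Melnikov function of Eq.~(\ref{GR}) is
$-\frac\gamma2\iint[B_t(t+s)-B_t(t)]^2dx\,dt$. Its zero at $s=0$ is double, so
criteria based on simple zeros \cite{Cenedese} give no information, even formally.

We call $B$ \emph{stable} if every sufficiently small deviation $u=\phi-B$ obeys
$\|u(t)\|_E\le K e^{-t/K}\|u(0)\|_E$ for some constant $K$. Here $\|u\|_E$ is the norm
of $(u,u_t)$ in $H^1\times L^2$. We call $B$ \emph{unstable} if it is not Lyapunov
stable in this norm. We will prove three statements.

(A) \emph{There are constants $\gamma_0,\omega_0>0$ and a function}
\begin{equation}
\gamma_c(\omega)=\left(32/\pi^3\right)^{1/2}\omega^{3/2}\,[1+O(\omega)],
\qquad 0<\omega\le\omega_0,
\label{thr}
\end{equation}
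\emph{such that the following holds for all $0<\gamma\le\gamma_0$ in
Eq.~(\ref{GR}). If $\omega>\omega_0$, the breather is stable. If
$\omega\le\omega_0$, it is stable for $\gamma<\gamma_c(\omega)$ and unstable for
$\gamma>\gamma_c(\omega)$. In the last case the linearized equation has a solution,
even in $x$, with $u(t+T)=m\,u(t)$ and $m>1$. As $\gamma\to0$ and
$\gamma/\gamma_c\to\infty$,}
\begin{equation}
m=\frac{\pi^2\gamma\,(1-e^{-\gamma T})}{2(\gamma^2+4\omega^2)}\,[1+o(1)] .
\label{mult}
\end{equation}

(B) \emph{Let $E_0(\omega)$ be the lowest eigenvalue of}
\begin{equation}
\mathcal H=-\partial_x^2+1-4\beta^2f\,(f^2+\beta^2)^{-3/2}.
\label{H}
\end{equation}
\emph{For fixed $\omega$ and all sufficiently large $\gamma$, the breather of
Eq.~(\ref{GR}) is stable if $E_0>0$ and unstable if $E_0<0$. The first case occurs
for $\omega\ge0.77$ and the second for $0.45\le\omega\le0.65$. If $\omega$ is close
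enough to $1$, the breather is stable for every $\gamma>0$.}

(C) \emph{For every $0<\omega<1$ and every $\gamma>0$, the breather is a stable GR
solution of}
\begin{equation}
\phi_{tt}-\phi_{xx}+\sin\phi+\gamma\phi_t+\tfrac14\gamma^2\phi
=\gamma B_t+\tfrac14\gamma^2B ,
\label{cure}
\end{equation}
\emph{and small deviations obey
$\|u(t)\|_E\le K(1+t)^2e^{-\gamma t/2}\|u(0)\|_E$.}

We begin with the linearization of Eq.~(\ref{GR}). Let
$\Box=\partial_t^2-\partial_x^2$, $L=\Box+\cos B$, $V=1-\cos B$ and
$\kappa=\gamma/2$. It reads $Lu+\gamma u_t=0$ or, with $u=e^{-\kappa t}v$,
\begin{equation}
Lv=\kappa^2v .
\label{lin}
\end{equation}
(For imaginary $\kappa$ this is the transverse stability problem of a breather
stripe \cite{Kevrekidis}.) The potential $V$ has period $T$, and multiplication by
it is compact from $H^1$ to $L^2$. Hence the period map for $u$ is a compact
perturbation of that of the damped Klein-Gordon equation. Its spectrum in $|m|\ge1$
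therefore consists of finitely many eigenvalues. They correspond to solutions of
Eq.~(\ref{lin}) with
\begin{equation}
v(t+T)=\rho\,v(t),\qquad \rho=m\,e^{\kappa T}.
\label{floq}
\end{equation}

The nonlinear map over the time $2T$ differs from the linear one by
$O(\|u\|_E^2)$. A fixed point of such a map in a Banach space is exponentially
stable if the spectral radius of the linear part is less than $1$, and unstable if
it is greater than $1$ (Ref.~\cite{Henry}, Theorem 5.1.5). So $B$ is stable if there
is no multiplier with $|\rho|\ge e^{\kappa T}$, and unstable if there is one with
$|\rho|>e^{\kappa T}$.

Our main tool is the Green function of $L$: $G(t,s)h$ denotes the solution of $Lv=0$
with $v(s)=0$, $v_t(s)=h$. Its expansion in squared eigenfunctions is classical
\cite{McLaughlin,Kaup}. We derive it directly, because we need bounds uniform in
$\omega$. Below, $\|\cdot\|$ is the norm of $L^2(\mathbb R)$ and
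$\langle h,\tilde h\rangle=\int h\tilde h\,dx$. Unless stated otherwise, the
constants in $O(\cdot)$ and in two-sided bounds $\asymp$ are absolute.

Put $S=\sin(B/2)$, $C=\cos(B/2)$, $\vartheta=\beta\tanh\beta x$ and
$y=\omega\cot\omega t$. Then $V=2S^2$ and
\begin{equation}
\begin{gathered}
B_x=-2\vartheta S,\qquad B_t=2yS,\qquad \vartheta'=\beta^2-\vartheta^2,\qquad
y'=-\omega^2-y^2,\\
(1+C)\vartheta'=-(1-C)y'=2\beta^2\omega^2/(f^2+g^2)\equiv d .
\end{gathered}
\label{ids}
\end{equation}
Define $a=-(1+C)\vartheta$, $b=-(1-C)y$ and $c=C-\omega^2$. From Eq.~(\ref{ids}),
\[
a_t=b_x,\quad b_t=\omega^2S^2-dC,\quad a_x=-\beta^2S^2-dC,\quad
\Box c=2C(S^2-d).
\]
It follows that $2(b_t-a_x)=V$, $(\Box-V)a=2c_x$, $(\Box-V)b=-2c_t$ and
$(\Box-V)c=2b_t$. These relations say that
\begin{equation}
\Psi_{p,q}=e^{px+qt}\,(p^2+ap+bq+c),\qquad p^2-q^2=1,
\label{Psi}
\end{equation}
solves $L\Psi=0$. Since $1-C=2g^2/(f^2+g^2)$ and
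$f^2+g^2\ge\omega^2\cos^2\omega t+\sin^2\omega t$, we have
\begin{equation}
|a|\le2\beta,\qquad |b|\le\beta^2,\qquad |c|\le\beta^2,\qquad V\le8\beta^2 .
\label{abc}
\end{equation}

With $\Omega=\sqrt{1+k^2}$, define $\Pi(t):L^2\to L^2\oplus L^2$ and the radiative
part of $G$ by
\[
(\Pi(t)h)_\pm(k)=\frac{\langle\Psi_{-ik,\mp i\Omega}(t),h\rangle}
{\sqrt{4\pi\Omega}\,(k^2+\beta^2)},\qquad
G_r(t,s)=\Pi(t)^*\,\mathrm{diag}(-i,i)\,\Pi(s).
\]
By Eq.~(\ref{abc}), each of the four terms in the bracket of Eq.~(\ref{Psi}) is at
most $k^2+\beta^2$ in modulus. Plancherel's theorem, applied to each term, gives
$\|\Pi(t)\|\le4$. We write $[h]=\|\Pi(t)h\|$. This seminorm is even and
$T$-periodic in $t$, and $[\bar h]=[h]$.

There are also four localized solutions of $Lv=0$. Put
\[
\Sigma=S/(2\sqrt\beta),\qquad z=(1-ty)/\omega^2,\qquad \chi=ty-x\vartheta .
\]
The pairs that are even and odd in $x$ are, respectively,
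\begin{align}
e_1&=\frac{B_t}{4\sqrt\beta}=y\Sigma, &
e_2&=-\frac{\beta^{3/2}}{4\omega}\,\partial_\omega B=(z+\chi)\Sigma,
\label{even}\\
e_1&=\frac{B_x}{4\beta^{3/2}}=-\frac{\vartheta\Sigma}{\beta}, &
e_2&=\frac{\sqrt\beta}{4}(tB_x+xB_t)=\beta(xy-t\vartheta)\Sigma .
\label{odd}
\end{align}
In each pair $e_1$ and $e_2$ have opposite parities in $t$, and
\begin{equation}
(e_1,e_2)(t+T)=-(e_1,e_2)(t)\,N,\qquad
N=\begin{pmatrix}1&-\tau\\0&1\end{pmatrix},
\label{N}
\end{equation}
with $\tau=\beta^2T/\omega^2$ for the even pair and $\tau=-\beta^2T$ for the odd one.
We claim that
\begin{equation}
G=G_r+G_d,\qquad
G_d(t,s)h=\sum_{\rm pairs}\big(e_2(t)\langle e_1(s),h\rangle
-e_1(t)\langle e_2(s),h\rangle\big).
\label{green}
\end{equation}

To prove this, note that the kernel of $G_r$ is
$(2\pi i)^{-1}\int_{-i\infty}^{i\infty}\mathcal K\,dp$, where
\[
\mathcal K=\sum_{q=\pm\sqrt{p^2-1}}\frac{\mathcal N}{2q\,(p^2-\beta^2)^2},\qquad
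\mathcal N=\Psi_{p,q}(x,t)\,\Psi_{-p,-q}(x',s).
\]
The sum is even in $q$, so $\mathcal K$ is meromorphic in $p$ with poles only at
$\pm\beta$. Let a dot denote $q\partial_p+p\partial_q$. The residue at $p=\beta$ is
twice the real part of $[\dot{\mathcal N}-\mathcal N(p^2+q^2)/(pq)]/(8p^2q^2)$ at
$(p,q)=(\beta,i\omega)$. At this point substitution in Eq.~(\ref{Psi}) gives
\[
2\Psi=\beta B_t+i\omega B_x,\qquad
2\dot\Psi=\beta\omega\,\{\beta\,\partial_\omega B+i(tB_x+xB_t)\}
+(\beta B_x+i\omega B_t).
\]
Also $\Psi_{-p,-q}(x,t)=\Psi_{p,q}(-x,-t)$, and under this reflection only the term
in braces changes sign. The contribution of $\beta B_x+i\omega B_t$ cancels that of
$\mathcal N$, and what remains is the kernel of $G_d$. Reversing $p$ exchanges
$(x,t)$ with $(x',s)$ and changes the sign of $\mathcal K$, so the residue at
$-\beta$ is $-G_d$.

At $t=s$, the functions $\mathcal K$ and $\mathcal K_t$ are $e^{p(x-x')}$ times
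rational functions of $p$, which are $O(p^{-2})$ and $1+O(p^{-1})$ at infinity. The
constant $1$ gives $\delta(x-x')$. For the rest we close the contour to the left if
$x>x'$ and to the right if $x<x'$. In both cases we get $G_r=-G_d$ and
$\partial_tG_r=\delta-\partial_tG_d$ at $t=s$. Thus $G_r+G_d$ has the right initial
data, which proves Eq.~(\ref{green}). In particular $G_r$ is real, preserves parity
in $x$, and is unchanged when both times are shifted by $T$.

Statement (C) now follows quickly. In this paragraph constants depend on $\omega$
and $\gamma$. By Eqs.~(\ref{N}) and (\ref{green}), $\|G(t,s)\|=O(1+|t-s|)$. Let
$Lv=0$, and let $\psi(t)$ be a smooth function that rises from $0$ to $1$ on
$[s,s+1]$. Applying $G$ to $L(\psi v)=2\psi'v_t+\psi''v$ shows that $\|v(t)\|$ grows
at most linearly. The energy estimate for $\Box v+v=Vv$ then gives
\begin{equation}
\|v(t)\|_E=O\big((1+t-s)^2\big)\,\|v(s)\|_E,\qquad t\ge s .
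\label{poly}
\end{equation}
With $u=e^{-\kappa t}v$, Eq.~(\ref{cure}) becomes $Lv=O(e^{-\kappa t}v^2)$. By
Duhamel's formula, $Y(t)=\sup_{0\le s\le t}(1+s)^{-2}\|v(s)\|_E$ obeys
$Y=O(\|v(0)\|_E+Y^2)$. For small data, continuity gives $Y=O(\|v(0)\|_E)$ at all
times. This is (C).

We turn to (A), and first reduce Eq.~(\ref{lin}) exactly to a $2\times2$ problem.
Fix a parity in $x$ and its pair $e_1,e_2$. In view of Eq.~(\ref{poly}), a function
satisfying Eq.~(\ref{floq}) with $|\rho|>1$ solves Eq.~(\ref{lin}) if and only if
$v(t)=\kappa^2\int_{-\infty}^tG(t,s)v(s)\,ds$. By Eq.~(\ref{green}) this means that
$v=h+r$ with $h=\xi_1e_1+\xi_2e_2$, where
\begin{equation}
\xi_1'=-\kappa^2\langle e_2,v\rangle,\qquad
\xi_2'=\kappa^2\langle e_1,v\rangle,\qquad
r=\kappa^2\int_{-\infty}^tG_r(t,s)v(s)\,ds,
\label{sys}
\end{equation}
and $-N\xi(t+T)=\rho\,\xi(t)$.

The first two equations with $r$ omitted will be called the reduced system. Let
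$\Phi(t)$ be its fundamental matrix with $\Phi(0)=1$, and let
$(h_1,h_2)=(e_1,e_2)\Phi$. We have $\det\Phi=1$ and $\Phi(-t)=R\,\Phi(t)R$, where
$R=\mathrm{diag}(1,-1)$. Therefore $(h_1,h_2)(t+T)=(h_1,h_2)(t)M$ with
\begin{equation}
M=-RA^{-1}RA=-\begin{pmatrix}1+2A_{12}A_{21}&2A_{12}A_{22}\\
2A_{11}A_{21}&1+2A_{12}A_{21}\end{pmatrix},\quad
A=\begin{pmatrix}1&-\tau/2\\0&1\end{pmatrix}\Phi(T/2).
\label{M}
\end{equation}

Now we restore the radiation. Let $I=[-T/2,T/2]$, and let $\|\cdot\|_I$ be the norm
of $L^2(I)$. We allow complex $\kappa$ and assume $|\kappa|\le1/64$,
$\lambda\ge|\kappa|/2$ and $|\rho|\ge e^{\lambda T}$. Functions on $I$ are extended
by the rule (\ref{floq}). For such a function $\psi$ and for $t\le T/2$,
$e^{-\lambda t}|\psi|$ is bounded by the periodic extension of its restriction to
$I$. Hence Young's inequality gives
$\|e^{-\lambda t}\int_{-\infty}^t|\psi|\,\|_I\le\lambda^{-1}\|e^{-\lambda t}\psi\|_I$.
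The equation for $r$ is thus a contraction with constant
$16|\kappa|^2/\lambda\le1/2$. Its solution is $r=\Pi^*\varrho$, where
$\|\varrho(t)\|\le|\kappa|^2\int_{-\infty}^t([h]+16\|\varrho\|)\,ds$. For any
$\tilde h(x,t)$ we obtain
\begin{equation}
\int_I|\langle\tilde h,r\rangle|\,dt\le4|\kappa|\,
\big\|e^{\lambda t}[\tilde h]\big\|_I\,\big\|e^{-\lambda t}[h]\big\|_I .
\label{rad}
\end{equation}

With $\xi=\Phi\alpha$, the remaining equations are
\begin{equation}
\alpha_1'=-\kappa^2\langle h_2,r\rangle,\qquad
\alpha_2'=\kappa^2\langle h_1,r\rangle,\qquad
M\alpha(T/2)=\rho\,\alpha(-T/2).
\label{alpha}
\end{equation}
They keep this form under a constant change of the basis $h_1,h_2$ with determinant
$1$, if $M$ is conjugated accordingly. Take numbers
$n_1\ge\|e^{-\lambda t}[h_1]\|_I$ and $n_2\ge\|e^{\lambda t}[h_2]\|_I$, and set
\[
\varepsilon=|\kappa|^3n_1n_2,\qquad
\hat\alpha=(n_1\alpha_1,\;n_2e^{-2\lambda t}\alpha_2).
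\]
Integrate the two differential equations from $-T/2$, and use Eq.~(\ref{rad}) with
$\tilde h=h_2$ and $\tilde h=e^{-2\lambda t}h_1$. The integral terms contribute
$O(\varepsilon)\sup_I|\hat\alpha|$ to $\hat\alpha$. For small $\varepsilon$ there is
thus one solution for each $\alpha(-T/2)$, and
\begin{equation}
\hat\alpha(T/2)=\big\{\mathrm{diag}(1,e^{-2\lambda T})+O(\varepsilon)\big\}\,
\hat\alpha(-T/2).
\label{transfer}
\end{equation}

Write $\alpha(T/2)=\Theta\,\alpha(-T/2)$. The multipliers with
$|\rho|\ge e^{\lambda T}$ are exactly the roots of $\det(M\Theta-\rho)=0$. The matrix
$\Theta$ is analytic in $\kappa$ and $1/\rho$, and real when they are real. If
$|\kappa|T\le1$ and $\lambda=|\kappa|/2$, expanding the determinant gives
\begin{equation}
\begin{gathered}
\mathcal F(\rho)\equiv\rho+\rho^{-1}-\mathrm{tr}M-\mathcal E(\rho)=0,\\
\mathcal E=O(\kappa^3)\big\{(1+|M_{11}|)\,n_1n_2+|M_{12}|\,n_1^2+|M_{21}|\,n_2^2\big\}.
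\end{gathered}
\label{char}
\end{equation}
To locate the roots we will use, for real $D$, the inequality
\begin{equation}
|\rho+\rho^{-1}-D|\ge\big|\,|\rho|+|\rho|^{-1}-\max(2,|D|)\,\big| .
\label{ellipse}
\end{equation}
It holds because the function $\frac12(|Z-2|+|Z+2|)$ has Lipschitz constant $1$.

Next we need the sizes of the localized modes on $I$. Let $j=1+|t|$ and
$\ell=1+\ln j$. On $I$ we have $0\le ty\le1$, $y'=O(t^{-2})$ and $z\asymp t^2$. Also
$|S|\le2s\,\mathrm{sech}\,\beta x$, where $s=|g|/\omega\le\beta|t|$. Hence the four
modes have norm $O(1)$ for $|t|\le\pi$, which covers all of $I$ if $\omega\ge1/2$.
Integration in the variable $\vartheta$ gives
\[
\beta^2\|\Sigma\|^2=\frac{s^2}{1+s^2}+\frac{s\,\mathrm{arsinh}\,s}{(1+s^2)^{3/2}},
\qquad
\|\vartheta\Sigma\|^2=1-\frac{\mathrm{arsinh}\,s}{s\sqrt{1+s^2}} .
\]
For $\pi\le|t|\le T/2$ we have $s\asymp|t|$ and $\beta^2\ge3/4$, so that
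\begin{equation}
\|\Sigma\|^2,\ \|\vartheta\Sigma/\beta\|^2=1+O(\ell/t^2),\qquad
\|(1+|x|)\Sigma\|=O(\ell),\qquad [\Sigma]=O(1/|t|).
\label{far}
\end{equation}
The second bound comes from the exponential decay of $S$ beyond
$\beta|x|=\ln s$. The third expresses that a well separated kink and antikink hardly
couple to radiation. It follows from Plancherel's theorem and the identity
\[
S\,\Psi_{p,q}=\partial_x\big\{e^{px+qt}S\,(p-\vartheta)\big\}
+y\,(y-q)\,e^{px+qt}S\,(1-C),
\]
which is a consequence of Eq.~(\ref{ids}). For the even pair we conclude that, on
all of $I$,
\begin{equation}
\|e_1\|=O(j^{-1}),\quad \|e_2\|=O(j^2),\quad [e_1]=O(j^{-2}),\quad [e_2]=O(j).
\label{sizes}
\end{equation}
Finally, integrating first over $t$,
\[
\int_I\|B_t\|^2dt=8\pi\int_{-\beta}^{\beta}\frac{d\vartheta}{(1-\vartheta^2)^{1/2}},
\qquad
\int_I\|B_x\|^2dt=8\pi\int_{-\beta}^{\beta}
\frac{\vartheta^2\,d\vartheta}{(1-\vartheta^2)^{3/2}} .
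\]
Thus $\int_0^{T/2}\|e_1\|^2dt$ equals $\sigma$ for the even pair and
$(T/2-\sigma)/\beta^2$ for the odd pair, where
$\sigma=\pi\arcsin\beta/(2\beta)$ lies between $\pi/2$ and $\pi^2/4$.

Consider first the range $\kappa T\le\delta$, where $\delta$ is a small absolute
constant. We show that odd perturbations decay there. Use the variables $t/T$ and
$(\xi_1,T\xi_2)$. The matrix of the reduced system is then $\kappa^2T^2$ times a
bounded matrix. So $M_{11}$, $M_{12}/T$ and $TM_{21}$ are bounded, and we can take
$n_1\asymp T^{1/2}$, $n_2\asymp T^{3/2}$. This gives
$\varepsilon,\mathcal E=O(\kappa^3T^2)$.

Compare with the model in which $\|e_1\|^2$, $\langle e_1,e_2\rangle$, $\|e_2\|^2$
and $\tau$ are replaced by $1$, $t$, $t^2$ and $-T$. The model is the equation
$w''=\kappa^2w$ for $w=\xi_1+t\xi_2$, and it has $\mathrm{tr}M=-2\cosh\kappa T$. By
Eqs.~(\ref{odd}) and (\ref{far}), $\|e_1\|^2=1+O(\ell/j^2)$ and
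$\|e_2-te_1\|=O(1)$. Hence the two bounded matrices differ by $O(1/T)$ in the mean,
and so do the two values of $\tau/T$. The difference of the traces is therefore an
entire function of $\kappa^2T^2$ that is $O(1/T)$ on the unit disc. Its first Taylor
term follows from Eq.~(\ref{M}) and the integral of $\|e_1\|^2$, and we get
\[
-\mathrm{tr}M=2\cosh\kappa T-2\sigma\kappa^2T+O(\kappa^4T^3).
\]
For $|\rho|\ge e^{\kappa T}$, Eq.~(\ref{ellipse}) now gives
$|\rho+\rho^{-1}-\mathrm{tr}M|\ge\kappa^2T>|\mathcal E|$. There is no odd multiplier
in this region.

The threshold comes from the even perturbations. For $t\ge0$ use the norm
$|\xi|_t=j^{-3}|\xi_1|+|\xi_2|$, which does not increase with $t$. By
Eq.~(\ref{sizes}), the reduced system obeys $|\xi'|_t=O(\kappa^2j)\,|\xi|_t$. For the
first column of $\Phi$, the difference $\xi-(1,0)$ obeys the same system with a
source of norm $O(\kappa^2j^{-2})$. By Gronwall's inequality its norm is
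$O(\kappa^2)$ as long as $|\kappa|j\le1$, and the norm of the second column is
$O(1)$. Inserting these bounds in the system we find, for $|\kappa|j\le1$,
\begin{equation}
\Phi(t)=\begin{pmatrix}
1+O(\kappa^2j^2)+O(\kappa^4j^5)&O(\kappa^2j^5)\\[2pt]
\kappa^2\int_0^t\|e_1\|^2+O(\kappa^4j^2)&1+O(\kappa^2j^2)
\end{pmatrix},
\quad [h_1]=O(j^{-1}),\quad [h_2]=O(j).
\label{Phi}
\end{equation}
For $|\kappa|T\le2\delta$ we can thus take $n_1\asymp1$ and $n_2\asymp T^{3/2}$.
Equation (\ref{M}) gives $M_{11}=O(T)$, $M_{12}=O(T^3)$, $M_{21}=O(1/T)$, and
\begin{equation}
\mathcal E=O(\kappa^3T^3),\quad
\mathrm{tr}M=\Lambda-2+O(\kappa^4T^5),\quad
\Lambda=2\kappa^2\sigma\tau=\frac{\pi^2\kappa^2\beta\arcsin\beta}{\omega^3}.
\label{trace}
\end{equation}

Let $0<\kappa T\le\delta$ and $F(\kappa)=\mathcal F(e^{\kappa T})$. We have
$\mathrm{tr}M\ge-2-O(\kappa^4T^4)$, because $\Lambda\asymp\kappa^2T^3$ for
$\omega\le1/2$ and $T\le2\pi$ otherwise. Suppose that
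$\mathrm{tr}M\le2\cosh(3\kappa T/4)$. Then Eq.~(\ref{ellipse}) excludes all roots
with $|\rho|\ge e^{\kappa T}$, and $F>0$. In the opposite case, Eq.~(\ref{ellipse})
allows us to apply Rouch\'e's theorem on the circle $|\rho|=e^{\kappa T/2}$. It shows
that $\mathcal F$ has exactly one root outside this circle. This root is real and
positive, since $\mathcal F(e^{\kappa T/2})<0$ and $\mathcal F(+\infty)=+\infty$. In
both cases the breather is stable if $F>0$, and it has a real multiplier $m>1$ if
$F<0$.

The function $F$ is analytic in the sector $|\arg\kappa|<\pi/3$,
$|\kappa|T<2\delta$, where $|e^{\kappa T}|>e^{|\kappa|T/2}$. For $\omega\le1/2$,
Eq.~(\ref{trace}) and Cauchy's estimate give, on $0<\kappa T\le\delta$,
\[
F=4-\Lambda\,[1+O(\omega+\kappa^2T^2)],\qquad
\kappa F'=-2\Lambda\,[1+O(\omega+\kappa^2T^2)].
\]
Fix $\delta$ and then $\omega_0$ small. For $\omega\le\omega_0$, $F$ decreases
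strictly from $4$ to a negative value at $\kappa=\delta/T$, where
$\Lambda\asymp\delta^2T$. It has a single zero $\kappa=\gamma_c/2$, at which
$\Lambda=4+O(\omega)$. This is Eq.~(\ref{thr}). For $\omega>\omega_0$ the period is
bounded, so $\kappa T\le\delta$ and $F=4+O(\kappa^2T^3)>0$ if $\gamma_0$ is small. If
$\kappa T\to0$ and $\Lambda\to\infty$, the root is $\rho=\Lambda[1+o(1)]$, in
agreement with Eq.~(\ref{mult}).

It remains to prove instability, and Eq.~(\ref{mult}), in the range
$\kappa T\ge\delta$ for any fixed $\delta>0$. Here $T$ may be arbitrarily large at
fixed $\kappa$, so we cannot expand in $\kappa$. We use the even pair. Fix a small
$\eta<\delta/2$ and let $t_0=\eta/\kappa$. Constants may now depend on $\delta$ and
$\eta$, except that those in $O(\eta^2)$ do not depend on $\eta$. The symbol $o(1)$
refers to $\kappa\to0$, uniformly in $T\ge\delta/\kappa$, and $\simeq$ means equality
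of each entry up to a factor $1+o(1)$.

On $t_0\le|t|\le T/2$ let $\chi_0=\langle\Sigma,\chi\Sigma\rangle/\|\Sigma\|^2$. Since
$\Sigma_t=yC\Sigma$ and $\chi_t=O(1/|t|)$, Eq.~(\ref{far}) gives $\chi_0=O(\ell)$
and $\chi_0'=O(\ell/|t|)$. Introduce
\[
w=y\xi_1+(z+\chi_0)\xi_2,\qquad \tilde w=y'\xi_1+z'\xi_2,\qquad
X=(w,\tilde w/\kappa).
\]
Both $y$ and $z$ solve $w''=Uw$ with $U=2\omega^2/\sin^2\omega t$, and $yz'-y'z=1$.
Hence $(1-y'\chi_0)\xi_2=y\tilde w-y'w$, and
\begin{equation}
\xi_2=O(\kappa/|t|)\,|X|,\qquad h=w\Sigma+\xi_2(\chi-\chi_0)\Sigma,\qquad
[h]=O(\ell/|t|)\,|X| .
\label{hfar}
\end{equation}
The reduced system becomes
\begin{align*}
w'&=\tilde w+\chi_0'\xi_2-\kappa^2y\,\|(\chi-\chi_0)\Sigma\|^2\xi_2,\\
\tilde w'&=U(w-\chi_0\xi_2)+\kappa^2\|\Sigma\|^2w
-\kappa^2y'\langle\chi\Sigma,h\rangle ,
\end{align*}
that is,
\begin{equation}
X'=\kappa\left\{\begin{pmatrix}0&1\\1+U/\kappa^2&0\end{pmatrix}
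+O(\ell^2/t^2)\right\}X .
\label{X}
\end{equation}
Over $t_0\le|t|\le T/2$, the integral of $U/\kappa$ is $O(1)$ and that of
$\kappa\ell^2/t^2$ is $o(1)$. By Gronwall's inequality, on either of the two
intervals the propagator from $s$ to $t\ge s$ is $O(e^{\kappa(t-s)})$. Dropping the
error term changes it by $o(1)\,e^{\kappa(t-s)}$.

Without the error term, Eq.~(\ref{X}) is the P\"oschl-Teller equation
$w''=(U+\kappa^2)w$. It has the solution
\[
\zeta(t)=\frac{\cosh\kappa t-\kappa^{-1}y\sinh\kappa t}{\kappa^2+\omega^2}.
\]
At $t_0$, both $(\zeta,\zeta')$ and $(z,z')$ equal $(t_0^2/3,\,2t_0/3)$ up to factors
$1+O(\eta^2)$. By Eq.~(\ref{Phi}), the pairs $(w,\tilde w)$ of $h_1$ and $h_2$ at
$t_0$ are therefore $\kappa^2\sigma(\zeta,\zeta')$ and $(\zeta,\zeta')$, up to a
factor $1+O(\eta^2)+o(1)$ in each component. The propagator of the P\"oschl-Teller
system has nonnegative entries, so it preserves such componentwise bounds. At $T/2$,
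\[
\zeta=\frac{\cosh(\kappa T/2)}{\kappa^2+\omega^2},\qquad
\frac{\zeta'}{\kappa}=\frac{\sinh(\kappa T/2)}{\kappa^2}.
\]
Both are $\asymp\kappa^{-2}e^{\kappa T/2}$, so the error term in Eq.~(\ref{X}) adds a
relative error $o(1)$. Since $\eta$ is arbitrary, the total relative errors at $T/2$
are $o(1)$.

At $t=\pm T/2$ we have $y=0$, $y'=-\omega^2$, $z=\omega^{-2}$ and $z'=\pm T/2$. So,
at $T/2$, both solutions have $\xi_2\simeq\omega^2w$ and
$\xi_1-\tau\xi_2/2=-\tilde w/\omega^2+T\xi_2/2\simeq-\tilde w/\omega^2$. These are
the entries of $A$, and Eq.~(\ref{M}) gives
\[
M\simeq2\zeta\zeta'\begin{pmatrix}\kappa^2\sigma&1\\
\kappa^4\sigma^2&\kappa^2\sigma\end{pmatrix}.
\]
The diagonal entries of $M$ are exactly equal and $\det M=1$. Its eigenvectors are
therefore $(1,\pm\theta)$, with $\theta=(M_{21}/M_{12})^{1/2}\simeq\kappa^2\sigma$.
As $\sigma\to\pi^2/4$, the eigenvalues are $\rho_0^{\pm1}$ with
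\begin{equation}
\rho_0\simeq4\kappa^2\sigma\zeta\zeta'\simeq
\frac{\pi^2\kappa\sinh\kappa T}{2(\kappa^2+\omega^2)}
\asymp\frac{e^{\kappa T}}{\kappa}.
\label{rho0}
\end{equation}

We must show that this multiplier survives the coupling to radiation. We claim that
$h_+=h_1+\theta h_2$ obeys $[h_+]=O(e^{\kappa t}\ell/j)$ on $I$. For $|t|\le t_0$
this follows from Eq.~(\ref{Phi}). For $t\ge t_0$ we have $X(t_0)=O(1)$, so
$X=O(e^{\kappa t})$ and Eq.~(\ref{hfar}) applies. For $t\le-t_0$ we use the relation
$\xi(-T/2)=-\rho_0^{-1}N\xi(T/2)$, which reads
\[
(w,\tilde w)\big|_{-T/2}=-\rho_0^{-1}\,(w,\;\tilde w-\omega^2T\xi_2)\big|_{T/2}.
\]
It gives $X(-T/2)=O(e^{-\kappa T/2})$. Propagating forward we get
$X=O(e^{\kappa t})$ again, and the claim follows.

Now use in Eq.~(\ref{alpha}) the basis $(2\theta)^{-1/2}(h_+(t),\,-h_+(-t))$. The
change of basis has determinant $1$, because $h_+(-t)=h_1-\theta h_2$, and it turns
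$M$ into $\mathrm{diag}(\rho_0,\rho_0^{-1})$. Take $\lambda=\kappa$. Since $\ell/j$
is square integrable, we can choose $n_1=n_2\asymp1/\kappa$. Then
$\varepsilon=O(\kappa)$, uniformly in $T$. By Eq.~(\ref{transfer}), the equation for
the multipliers is
\[
\det\big\{\mathrm{diag}\big(1-\rho/\rho_0,\;e^{-2\kappa T}(1-\rho\rho_0)\big)
+O(\kappa)\big\}=0 .
\]
For $\rho_0/2\le\rho\le2\rho_0$ and small $\kappa$, Eq.~(\ref{rho0}) shows that
$\rho>e^{\kappa T}$ and that the second diagonal entry is less than $-1$. Dividing by
this entry we get $1-\rho/\rho_0+O(\kappa)=0$, where the left side is real and
continuous. So there is a root $\rho=\rho_0[1+O(\kappa)]$. This gives the instability
and Eq.~(\ref{mult}), and completes the proof of (A).

For strong damping we work with $u$ directly. A multiplier with $|m|\ge1$ corresponds
to $u=e^{\mu t}\tilde u$, where $\tilde u$ has period $T$, $\mathrm{Re}\,\mu\ge0$ and
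$|\mathrm{Im}\,\mu|\le\omega$. It is enough to seek $\tilde u$ in
$L^2(I\times\mathbb R)$, since Duhamel's formula for the damped Klein-Gordon equation
with source $Vu$ then gives finite energy. If $\mathrm{Re}\,Z\ge0$ and $E\ge E_1>0$,
\begin{equation}
|Z^2+\gamma Z+E|\ge\min\big(E_1/2,\;\gamma\sqrt{E_1/2}\,\big).
\label{symbol}
\end{equation}
To see this, take the real part when $(\mathrm{Im}\,Z)^2\le E_1/2$ and the imaginary
part otherwise. Use it on each Fourier component of $\tilde u$, with
$Z=\mu+2in\omega$ and $E=1+k^2$. As $V\le8\beta^2$, the breather is stable whenever
$16\beta^2<\min(1,\gamma)$. Together with (A), this proves the last sentence of (B).

The time average of $1+C$ is $2\Gamma$, where $\Gamma=f/\sqrt{f^2+\beta^2}$ takes
values in $[\omega,1)$. We have $(\vartheta\Gamma)^2=\Gamma^2-\omega^2$ and
$(\vartheta\Gamma)'=\Gamma(1-\Gamma^2)$. The average of $V=2(b_t-a_x)$ is thus
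$4\Gamma(1-\Gamma^2)$, so the operator (\ref{H}) is the time average of
$-\partial_x^2+\cos B$. On the harmonics $n\ne0$, the imaginary part of
$Z^2+\gamma Z+k^2$ has modulus at least $\gamma\omega$. Since $|\cos B|\le1$, these
harmonics can be eliminated when $\gamma\omega>1$. The mean $u_0$ of $\tilde u$ then
satisfies
\[
\big(\mu^2+\gamma\mu+\mathcal H+\mathcal R(\mu)\big)u_0=0,\qquad
\|\mathcal R(\mu)\|\le(\gamma\omega-1)^{-1}.
\]
If $E_0>0$, Eq.~(\ref{symbol}) forces $u_0=0$ for large $\gamma$. If $E_0<0$, take
$\mu$ real, so that $\mathcal R$ is real. The operator $\mathcal H+\mathcal R$ has a
simple real eigenvalue $E_0+O(1/(\gamma\omega))$, continuous in $\mu$. By the
intermediate value theorem there is a solution with $0<\mu<2|E_0|/\gamma$.

The sign of $E_0$ can be read from the positive, exponentially decaying function
$W=\exp(-\beta^{-1}\int_0^x\vartheta\Gamma\,dx)$, for which
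\[
\mathcal HW=\beta^{-2}(1-\Gamma^2)\,\{1-\beta(4\beta-1)\Gamma\}\,W .
\]
If $\beta(4\beta-1)\le1$, as is the case for $\omega\ge0.77$, then $\mathcal HW>0$.
Pairing with the positive ground state gives $E_0>0$. If
$\omega\beta(4\beta-1)\ge1$, then $\langle W,\mathcal HW\rangle<0$ and $E_0<0$. The
function $\omega\beta(4\beta-1)$ is log-concave on $[0.45,0.65]$ and exceeds $1$ at
both ends, so it exceeds $1$ in between. This proves (B).

The threshold (\ref{thr}) has a simple interpretation. A slow breather is a kink and
an antikink that collide once in each time $T$. A small lag behind the force changes
their energy $16\beta$ at each collision, by an amount proportional to $\gamma^2$
times the lag. The time to the next collision responds with the factor
$dT/d(16\beta)=\pi\beta/(16\omega^3)$. The product of the two effects is $\Lambda$.
For $\Lambda>4$ the correction overshoots, and the symmetry $\phi(t+T)=-\phi(t)$ is
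broken. At a given weak damping, the boundary between stable and unstable breathers
lies at the amplitude $2\pi[1-(\gamma/2)^{2/3}+O(\gamma^{4/3})]$. For
$\omega\ll\gamma$, Eq.~(\ref{mult}) shows that a deviation grows by a factor close
to $\pi^2/(2\gamma)$ at each collision.

Some questions remain open. Our stability statements are local, and we have not
computed $\gamma_0$ or treated the marginal cases $\gamma=\gamma_c$ and $E_0=0$. For
intermediate damping we have decided the stability of Eq.~(\ref{GR}) only at small
amplitudes. In particular, nothing here contradicts the simulation of
Ref.~\cite{GBRVG} at $\omega=0.707$, $\gamma=0.45$.

In summary, cancelling the damping along a breather does not by itself make the
breather an attractor. The obstruction is the term $\kappa^2v$ in Eq.~(\ref{lin}),
which first-order perturbation theory does not see. No other additive force can
remove it, since the force is fixed once the breather is chosen. The term
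$\gamma^2\phi/4$ in Eq.~(\ref{cure}) cancels it exactly and does not depend on the
chosen breather. With this term GR stabilizes breathers of all amplitudes, at any
damping, with a force that is still localized and periodic.

\end{document}
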